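\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\LW}{\mathit{LW}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\bud}{\mathfrak{B}}
\newcommand{\B}{\mathbf{B}}

\title{\bfseries A Short Proof of the Optimal Liquid Welfare Guarantee\\
for Autobidding Agents with Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Colini-Baldeschi, Klumper, Kroll, Leonardi, Sch\"afer and Tsikiridis determined
the liquid welfare price of anarchy of simultaneous first-price auctions for
autobidding agents with ROI constraints, budgets, XOS valuations and arbitrary
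types. It depends only on the largest type and ranges from $2$ to about
$2.188$. Their proof uses type-dependent smoothness, a reduction to budget-free
instances, and a mathematical program that balances the smoothness parameters.

We prove the same theorem in about a page and without these tools. Every agent,
whatever its type and budget, satisfies the same linear inequality. We add these
inequalities and integrate once. The argument also yields the other upper bounds
of that paper for first-price auctions, including those with reserve prices.
\end{abstract}

\section{Introduction}

\paragraph{Background and Motivation.}
An autobidding agent buys ad slots under two limits. It may spend no more than
the value it acquires (the \emph{return-on-investment}, or \emph{ROI},
constraint) and no more than its \emph{budget}. Agents also differ in how much
they mind paying: an agent of \emph{type} $\sigma\in[0,1]$ maximizes value minus
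$\sigma$ times payment. Types $0$ and $1$ are the value maximizers and the
utility maximizers. The \emph{price of anarchy (POA)} measures how much liquid
welfare~\cite{DP14} can be lost when such agents compete in simultaneous
first-price auctions.

\paragraph{State of the Art.}
For value maximizers with additive valuations, the POA of pure equilibria is $2$,
both without budgets~\cite{LMP23} and with them~\cite{LMZ24}. Deng et
al.~\cite{DMMZZ24} treated mixed equilibria without budgets. They obtained $2$
for value maximizers and about $2.188$ when utility maximizers are also present.

The main theorem of Colini-Baldeschi et al.~\cite[Theorem~4.2]{CKKLST25} covers
budgets, fractionally subadditive (XOS) valuations, coarse correlated equilibria
(CCE) and all types. If the largest type is $t$, then the POA is at most
\begin{equation}\label{eq:P}
P(t)=\begin{cases}
2, & t\le\theta,\\[2pt]
1+\dfrac{t}{1+W_0(-e^{-t-1})}, & t>\theta,
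\end{cases}
\qquad\text{where } \theta=1+\tfrac12W_0(-2e^{-2})\approx0.797,
\end{equation}
and this is tight. Here $W_0$ is the principal branch of the Lambert function.
Their proof establishes smoothness parameters for each type, lifts them from one
item to many, and passes to a budget-free proxy instance. It then weights the
types by calibration vectors, characterizes the best weights, and solves the
resulting program by separating high types from low ones.

More recently, Kroll, Sch\"afer and Tsikiridis~\cite{KST26} gave liquid welfare
guarantees for auctions with budgets. These include the constant
$P(1)\approx2.188$ for simultaneous first-price auctions, which they show to be
tight under uniform bidding. We could consult only an excerpt of that paper, so
our comparison of proofs is with~\cite{CKKLST25}.

\paragraph{Our Contributions.}
\begin{enumerate}\itemsep0pt
\item We prove the bound $P(t)$ in its full generality
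(Theorem~\ref{thm:main}). The proof consists of Lemma~\ref{lem:key} and one
integration, and it uses no outside result.
\item The proof explains formula~\eqref{eq:P}. We have $P(t)=1+1/c$, where $c$ is
the largest number in $[0,1]$ with $\int_0^c\frac{ty}{1-ty}\,dy\le1$. The
threshold $\theta$ is the last type for which $c=1$.
\item We derive the bounds of~\cite{CKKLST25} for budget-free agents and for
reserve prices by the same argument (Section~\ref{sec:reserve}). One of them
turns out not to need its hypothesis $\min_i\sigma_i\ge\beta\approx0.741$.
\end{enumerate}
For completeness we also verify tightness (Theorem~\ref{thm:lower}). The
instances used there are those of~\cite{CKKLST25}.

\paragraph{Our Techniques.}
Split the optimal liquid welfare into item weights, and let an agent deviate by
bidding a fraction $y$ of the weights on its optimal bundle. The equilibrium
condition for this deviation involves the agent's type $\sigma$. The
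framework of~\cite{CKKLST25} averages this condition over $y$ first, with a
distribution that depends on $\sigma$, and must then reconcile the types.

We keep $y$ fixed and weaken the condition by multiplying the agent's own payment
by $y$. In the only nontrivial case, the weakened condition is monotone in
$\sigma$, so $\sigma$ can be replaced by $t$. An agent whose value reaches its
budget falls into the trivial case. All agents then satisfy one inequality, which
we sum \emph{before} integrating over $y$. No balancing of types is needed.

\paragraph{Further Related Work.}
The step that removes the types is what we add. The other ingredients are known.
Deviating to scaled additive representatives of an XOS valuation, and integrating
against $1/(1-y)$, goes back to Syrgkanis and Tardos~\cite{ST13}. Writing prices
as integrals of losing probabilities is the idea behind value and revenue
covering~\cite{HHT14}, and it is also used in~\cite{DMMZZ24}. Agents whose value
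reaches their budget are set aside in~\cite{FT23,LMZ24,CKKLST25}.

The closest earlier argument that we know is that of Fikioris and
Tardos~\cite[Theorem~4.2]{FT23}, for utility maximizers in sequential auctions.
They also use fixed multipliers. Their bound is the maximum of three terms, two
of which are, in our notation, $1+1/c$ and $-\ln(1-c)/c$. These are the two terms
that our argument balances when $t=1$.

\section{Preliminaries}

We use the model of~\cite{CKKLST25}.

\paragraph{Simultaneous First-Price Auctions.}
There are finite sets $N$ of agents and $M$ of items. Every agent places a
nonnegative bid on every item. Each item goes to a highest bidder, who pays that
bid. The tie-breaking rule is arbitrary and may depend on the bids. Under a bid
profile $\mathbf b$, agent $i$ receives the set $x_i(\mathbf b)$ and pays
$p_i(\mathbf b)$ in total.

\paragraph{Valuation Functions.}
Each valuation $v_i:2^M\to\mathbb R_{\ge0}$ is \emph{XOS}, that is, a pointwise
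maximum of nonnegative additive functions. For $w\in\mathbb R^M$ and
$S\subseteq M$ we write $w(S)=\sum_{j\in S}w_j$.

\paragraph{Hybrid Agent Model.}
Agent $i$ has a type $\sigma_i\in[0,1]$ and a budget $\bud_i\in(0,\infty]$. Its
\emph{gain} is $g_i(\mathbf b)=v_i(x_i(\mathbf b))-\sigma_ip_i(\mathbf b)$. For a
random bid profile $\B$, put
\[
V_i=\E[v_i(x_i(\B))],\qquad R_i=\E[p_i(\B)],\qquad L_i=\min(V_i,\bud_i).
\]
The profile is \emph{feasible for $i$} if it satisfies the ROI constraint
$R_i\le V_i$ and the budget constraint $R_i\le\bud_i$, that is, if $R_i\le L_i$.
As in~\cite{CKKLST25}, ROI targets are normalized to $1$. (A target $\tau_i$ is
absorbed by replacing $(v_i,\sigma_i)$ with $(\tau_iv_i,\tau_i\sigma_i)$.)

\paragraph{Equilibrium Notions.}
A random profile $\B$ is a \emph{CCE} if it is feasible for all agents and
$\E[g_i(\B)]\ge\E[g_i(\B_i',\B_{-i})]$ for every agent $i$ and every deviation
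$\B_i'$, independent of $\B$, such that $(\B_i',\B_{-i})$ is feasible for $i$. A
\emph{mixed Nash equilibrium (MNE)} is a CCE in which agents bid independently.

\paragraph{Liquid Price of Anarchy.}
The \emph{liquid welfare} of $\B$ is $\LW=\sum_iL_i$ and its \emph{revenue} is
$R=\sum_iR_i$. In a CCE we have $R\le\LW$. The optimum $\OPT$ is the maximum of
$\sum_i\min(v_i(O_i),\bud_i)$ over disjoint bundles $(O_i)_{i\in N}$. The POA of
a class of instances is the supremum of $\OPT/\LW$ over its instances and their
equilibria.

\paragraph{The Lambert $W$ Function.}
For $z\ge-1/e$, the number $W_0(z)$ is the unique $u\ge-1$ with $ue^u=z$. We need
it only to match our constant with~\eqref{eq:P}. For $t\in[0,1]$, define
\[
H_t(c)=\int_0^c\frac{ty}{1-ty}\,dy,\qquad
c(t)=\max\{c\in[0,1]: H_t(c)\le1\}>0 .
\]

\begin{fact}\label{fact:c}
$P(t)=1+1/c(t)$. If $t\le\theta$, then $c(t)=1$. If $t>\theta$, then $c(t)<1$ and
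$H_t(c(t))=1$.
\end{fact}

\begin{proof}
For $0<tc<1$ we have $H_t(c)=-\frac1t\ln(1-tc)-c$. The definition of $\theta$
gives $1-\theta=e^{-2\theta}$, that is, $H_\theta(1)=1$. As $H_t(1)$ is strictly
increasing in $t$, we have $c(t)=1$ exactly when $t\le\theta$. For $t>\theta$,
the number $c=c(t)<1$ solves $H_t(c)=1$. With $a=1-tc\in(0,1)$, this equation
reads $-ae^{-a}=-e^{-t-1}$. Hence $tc=1-a=1+W_0(-e^{-t-1})$.
\end{proof}

\section{A Type-Independent Deviation Inequality}\label{sec:key}

Fix an instance, a number $t\in[0,1]$ with $\sigma_i\le t$ for all $i$, a CCE
$\B$, and optimal bundles $(O_i)_{i\in N}$.

For each agent $i$, choose a nonnegative additive function $v_i^*\le v_i$ with
$v_i^*(O_i)=v_i(O_i)$. Scale its coefficients on $O_i$ down, if necessary, so
that they sum to $\min(v_i(O_i),\bud_i)$, and call them $w_j$ for $j\in O_i$. Put
$w_j=0$ for items in no bundle. Then
\begin{equation}\label{eq:w}
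w(M)=\OPT
\qquad\text{and}\qquad
w(S\cap O_i)\le\min(v_i(S),\bud_i)\quad\text{for all }i\in N,\ S\subseteq M.
\end{equation}
Let $q_j$ be the highest bid on item $j$ under $\B$, so that $\sum_j\E[q_j]=R$.
For $y\in[0,1]$, define
\[
A_i(y)=\sum_{j\in O_i}w_j\Pr[q_j<yw_j],\qquad A(y)=\sum_{i\in N}A_i(y).
\]
Thus $A(y)$ is the expected total weight of the items that sell for less than $y$
times their weight.

\begin{lemma}\label{lem:key}
For every agent $i$ and every $y\in[0,1]$,
\[
L_i\;\ge\;(1-ty)\,A_i(y)+ty\,R_i .
\]
\end{lemma}

\begin{proof}
Write $A_i=A_i(y)$. Let $i$ deviate by bidding $yw_j$ on each $j\in O_i$ and $0$
elsewhere, and let $S$ be the set it wins. It pays $y\,w(S\cap O_i)$. So,
by~\eqref{eq:w}, the deviation is feasible and gains at least
$(1-\sigma_iy)\,w(S\cap O_i)$. Since $S$ contains every $j\in O_i$ with
$q_j<yw_j$, the equilibrium condition gives
\begin{equation}\label{eq:dev}
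V_i-\sigma_iR_i\;\ge\;(1-\sigma_iy)\,A_i .
\end{equation}

If $A_i\le L_i$, the lemma holds because also $R_i\le L_i$. Otherwise
$R_i\le L_i<A_i\le w(O_i)\le\bud_i$, which forces $L_i=V_i$. Using~\eqref{eq:dev},
then $R_i\ge yR_i$, and then $\sigma_i\le t$ together with $A_i>R_i$, we obtain
\[
L_i\;\ge\;A_i-\sigma_i(yA_i-R_i)\;\ge\;A_i-\sigma_iy\,(A_i-R_i)
\;\ge\;A_i-ty\,(A_i-R_i).\qedhere
\]
\end{proof}

\section{Liquid Welfare Guarantees Without Reserve Prices}\label{sec:main}

\subsection{The Price of Anarchy Bound}

\begin{theorem}[{\cite[Theorem~4.2]{CKKLST25}}]\label{thm:main}
Consider simultaneous first-price auctions with XOS valuations, ROI constraints,
arbitrary budgets and largest type $t\in[0,1]$. Every CCE satisfies
$\OPT\le P(t)\cdot\LW$.
\end{theorem}

\begin{proof}
Let $c=c(t)$. Summing Lemma~\ref{lem:key} over the agents and rearranging gives
\begin{equation}\label{eq:A}
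A(y)\;\le\;\LW+(\LW-R)\,\frac{ty}{1-ty}\qquad\text{for } 0\le y<1 .
\end{equation}
For every item $j$ we have
$cw_j-q_j\le\max(cw_j-q_j,0)=\int_0^cw_j\,\mathbf 1[q_j<yw_j]\,dy$. Sum over the
items, take expectations, and apply~\eqref{eq:A}. Since $H_t(c)\le1$ and
$R\le\LW$,
\begin{equation}\label{eq:cover}
c\cdot\OPT-R\;\le\;\int_0^cA(y)\,dy\;\le\;c\cdot\LW+(\LW-R).
\end{equation}
The revenue cancels, leaving $\OPT\le(1+1/c)\,\LW=P(t)\cdot\LW$.
\end{proof}

The proof uses only deterministic deviations that respect both constraints in
every outcome. It therefore applies verbatim to pure equilibria in which only
pure deviations are allowed, as in~\cite{LMP23,LMZ24}.

\subsection{Matching Lower Bounds}

\begin{theorem}[{\cite[Theorems~4.3 and~4.4]{CKKLST25}}]\label{thm:lower}
For every $t\in[0,1]$, the ratio $\OPT/\LW=P(t)$ is attained with two agents, two
items and additive valuations, both
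\begin{enumerate}\itemsep0pt
\item[(a)] by an MNE of a budget-free instance with types $0$ and $t$, and
\item[(b)] by a CCE of an instance with budgets in which both agents have type
$t$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Further types can be added to either
instance through agents who value nothing, bid zero and lose all ties. Hence, for
every finite type set $T$, the POA of CCE is exactly $P(\max T)$.

These instances also show why the weakening in Lemma~\ref{lem:key} costs nothing.
For $0<y<c(t)$, one agent has $A_i(y)=R_i=L_i$, and the other has $R_i=0$ and
$L_i=(1-ty)A_i(y)$. Both satisfy the lemma with equality.

\section{Improved Guarantees with Reserve Prices or Without Budgets}
\label{sec:reserve}

This section is not needed for Theorem~\ref{thm:main}. Suppose that item $j$ is
sold only if its highest bid is at least a reserve price $r_j$. A CCE is
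\emph{well-supported} if all items are sold with probability one. Let
$\eta\in[0,1)$ satisfy $r_j\ge\eta\,v_i^*(\{j\})$ for all $i$ and all $j\in O_i$.
The relative gap $\eta$ of~\cite{CKKLST25} has this property. Auctions without
reserve prices correspond to $r_j=\eta=0$.

\begin{theorem}\label{thm:reserve}
Let all types lie in $[s,t]\subseteq[0,1]$. Let $\eta<c\le1$ with $tc<1$, and put
$J=\int_\eta^c\frac{dy}{1-ty}$. Every well-supported CCE satisfies
\begin{enumerate}\itemsep0pt
\item[(i)] $c\cdot\OPT\le\max\{J,\;1+c-\eta\}\cdot\LW$, and
\item[(ii)] $c\cdot\OPT\le\max\{J,\;1+(1-s)J\}\cdot\LW$ if all budgets are
infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Almost surely $q_j\ge r_j\ge\eta w_j$. So a bid above $q_j$ still wins and
$\sum_j\E[q_j]=R$. Hence~\eqref{eq:dev}, \eqref{eq:A} and the first inequality
of~\eqref{eq:cover} remain valid. Moreover $A(y)=0$ for $y\le\eta$, and therefore
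$c\cdot\OPT\le R+\int_\eta^cA(y)\,dy$.

Inequality~\eqref{eq:A} can be written as $A(y)\le R+(\LW-R)/(1-ty)$. This gives
$c\cdot\OPT\le J(\LW-R)+(1+c-\eta)R$. Without budgets, summing~\eqref{eq:dev}
gives $A(y)\le(\LW-sR)/(1-ty)$, and so $c\cdot\OPT\le J(\LW-R)+(1+(1-s)J)R$. Both
claims follow from $0\le R\le\LW$.
\end{proof}

\begin{corollary}\label{cor:table}
The bounds in Table~\ref{tab:bounds} hold for well-supported CCE and XOS
valuations.
\end{corollary}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcccl}
\toprule
\textbf{Agent Types} & \textbf{Budgets} & \textbf{Choice of $c$} &
\textbf{POA at most} & \textbf{In~\cite{CKKLST25}}\\
\midrule
all $0$ & no & $1$ & $2-\eta$ & Thms.~4.1, 5.1\\
all $t>0$, with $1-t\eta\le e(1-t)$ & no & $1$ &
$1+\frac{1-t}{t}\ln\frac{1-t\eta}{1-t}$ & Thms.~4.1, 5.1\\
all $t>0$, with $1-t\eta>e(1-t)$ & no & $\frac{e-1+t\eta}{et}$ &
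$\frac{e}{e-1+t\eta}$ & Thms.~4.1, 5.1\\
at least $s>0$, with $\eta=0$ & no & $1-e^{-1/s}$ &
$\frac{1}{s(1-e^{-1/s})}$ & Thm.~4.6\\
arbitrary & yes & $1-(1-\eta)e^{-\zeta}$ &
$\frac{(1-\eta)\zeta}{\zeta-1}$ & Thm.~5.4\\
\bottomrule
\end{tabular}
\caption{Consequences of Theorem~\ref{thm:reserve}, where
$\zeta=2-\eta+W_0(-(1-\eta)^2e^{\eta-2})$. In~\cite{CKKLST25}, the fourth bound
is stated for $s\ge\beta\approx0.741$ and the fifth for types in $\{0,1\}$.}
\label{tab:bounds}
\end{table}

\begin{proof}
In the first three rows, apply (ii) with $s=t$. The listed values of $c$ give,
respectively, $J=1-\eta$, $J=\frac1t\ln\frac{1-t\eta}{1-t}\le\frac1t$, and
$J=\frac1t$. In each case the maximum equals $1+(1-t)J$. In the fourth row, apply
(ii) with $t=1$; then $J=1/s=1+(1-s)J$. In the last row, apply (i) with $t=1$;
then $J=\zeta$. The definition of $W_0$ gives
$\zeta=2-\eta-(1-\eta)^2e^{-\zeta}=1+(1-\eta)c\ge1+c-\eta$. So the bound is
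$\zeta/c=(1-\eta)\zeta/(\zeta-1)$.
\end{proof}

\appendix
\section{Missing Material of Section~\ref{sec:main}}\label{app:lower}

The instances below are essentially those of~\cite{CKKLST25}, which extend a
construction of~\cite{DMMZZ24}. Expressing them through $c(t)$ shortens the
verification.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c=c(t)$. If $t\le\theta$, put $a=0$ and $X=1$. If $t>\theta$, put $a=1-tc$
and let $X\in[0,c]$ have distribution function $\Pr[X\le x]=a/(1-tx)$. In the
latter case $\int_0^c\frac{dx}{1-tx}=c+H_t(c)=1+c$ by Fact~\ref{fact:c}. So in
both cases $\Pr[X=0]=a$, and $\mu=\E[X]=c-a(1+c)$ lies in $(0,1]$. Consequently
\[
\frac{\mu+1}{\mu+a}=\frac{(1+c)(1-a)}{c\,(1-a)}=P(t).
\]
It suffices to find equilibria with $\LW=\mu+a$ and $\OPT\ge\mu+1$. Equality in
the ratio then follows from Theorem~\ref{thm:main}.

Agent~2 has type $t$, no budget and item values $(0,1)$. It wins a tie at zero on
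item~2, and agent~1 wins all other ties. Agent~1 bids $(0,X)$. Agent~2 bids
$(0,0)$ in (a), and $(0,X)$ with the same draw of $X$ in (b). Either way, agent~1
wins item~1 and pays $\mu$ in expectation. Agent~2 wins item~2 exactly when $X=0$
and pays nothing, so its gain and its liquid welfare both equal $a$.

Agent~2 has no profitable deviation. If $t\le\theta$, winning item~2 costs it
more than $1$, so doing so with positive probability violates its ROI constraint.
If $t>\theta$, then
\begin{equation}\label{eq:flat}
\text{any fixed bid $x$ against $X$ gains at most }
\max(1-tx,0)\Pr[X\le x]\le a\text{ from item~2.}
\end{equation}

\medskip\noindent
(a) Let agent~1 have type $0$, no budget and values $(\mu,0)$. It receives its
largest possible value $\mu$ and pays $\mu$, so its bid is feasible and optimal.
The bids are independent, and hence form an MNE. We have $\LW=\mu+a$ and
$\OPT=\mu+1$.

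\medskip\noindent
(b) Let agent~1 have type $t$, budget $\mu$ and values $(1,1)$. Its bid is
feasible, $\LW=\mu+a$, and $\OPT\ge\mu+1$. Its gain is $2-a-t\mu$. If
$t\le\theta$, this equals $2-t$, which is optimal because item~2 costs at least
$1$. If $t>\theta$, it equals $1+at(1+c)$, while by~\eqref{eq:flat} no deviation
gains more than $1+a$. Finally, $1=H_t(c)\le tc/(1-tc)$ gives $tc\ge\frac12$, so
$t(1+c)\ge2tc\ge1$. Hence the profile is a CCE.
\end{proof}

\end{document}
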